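\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}

\begin{document}

\title[Twisted badly approximable points for many weights]{Twisted badly approximable points for many weights and Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\theta\in\R^n$ and a weight $j=(j_1,\ldots,j_n)$, let $\Bad_\theta(j)$ be the set of $\eta\in\R^n$ with $\inf_{q\in\N}\max_i q^{j_i}\|q\theta_i-\eta_i\|>0$. Bengoechea and Moshchevitin proved that the points of $\Bad_\theta(j)$ with badly approximable coordinates form a set of dimension $n$. We prove the same for $\bigcap_{j\in W}\Bad_\theta(j)$, for every $\theta$ and every countable set of weights $W$. This is the twisted analogue of Schmidt's conjecture, with no Diophantine hypothesis. We also show that the result is best possible: for almost every $\theta$, the intersection is empty for every uncountable $W$.
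\end{abstract}

\maketitle

\section{Introduction}

A \emph{weight} is an $n$-tuple $j=(j_1,\ldots,j_n)$ of positive numbers with sum $1$. Write $\|\cdot\|$ for the distance to the nearest integer. By the weighted form of Dirichlet's theorem, for each $\theta\in\R^n$ the inequality
$$
\max_{1\leq i\leq n}q^{j_i}\|q\theta_i\|\leq 1
$$
has infinitely many solutions $q\in\N$. The vectors for which the left side is bounded away from zero form the set $\Bad(j)$. For $n=1$ this is the set $\Bad$ of badly approximable numbers, and with the usual convention for zero weights
$$
\Bad(1,0,\ldots,0)\cap\ldots\cap\Bad(0,\ldots,0,1)=\Bad^n .
$$
Pollington and Velani \cite{PV} showed that $\Bad(j)\cap\Bad^n$ has full Hausdorff dimension. Handling two arbitrary weights at once is much harder. In the plane this was Schmidt's conjecture, settled by Badziahin, Pollington and Velani \cite{BPV}. After the work in \cite{An,Ber,BNY}, all countable intersections of the sets $\Bad(j)$ are known to have full dimension.

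In twisted approximation $\theta$ is fixed, and one asks how well its multiples approximate a variable point of the torus. The counterpart of $\Bad(j)$ is
$$
\Bad_\theta(j):=\Big\{\eta\in\R^n:\ \inf_{q\in\N}\max_{1\leq i\leq n}q^{j_i}\|q\theta_i-\eta_i\|>0\Big\}.
$$
For equal weights this set has full dimension \cite{BHKV} and is winning for Schmidt's game \cite{T,ET,Mo}. For other weights, Harrap \cite{H} obtained full dimension when $n=2$ and $\theta\in\Bad(j)$. Harrap and Moshchevitin \cite{HM} obtained the winning property for all $n$ under the same hypothesis on $\theta$. Consequently a countable intersection $\bigcap_{j\in W}\Bad_\theta(j)$ has full dimension when $\theta$ lies in the null set $\bigcap_{j\in W}\Bad(j)$. Bengoechea, Moshchevitin and Stepanova \cite{BMS} extended this to manifolds, keeping the hypothesis.

For arbitrary $\theta$, Bengoechea and Moshchevitin \cite{BM} proved the analogue of the Pollington--Velani theorem:
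$$
\dim(\Bad_\theta(j)\cap\Bad^n)=n .
$$
Their Cantor set is built from boxes whose shape depends on $j$, so it deals with one weight at a time. The later dimension results in \cite{CGGMS,KKL} also concern a single weight. We are not aware of a published proof that two of the sets $\Bad_\theta(j)$ must intersect. Our first theorem is the twisted analogue of Schmidt's conjecture, in its countable form.

\begin{theorem}\label{main}
For every $\theta\in\R^n$ and every countable set $W$ of weights,
$$
\dim\Big(\bigcap_{j\in W}\Bad_\theta(j)\cap\Bad^n\Big)=n .
$$
\end{theorem}

It is natural to ask for more: all weights at once, or at least some uncountable family, possibly depending on $\theta$. Our second theorem rules this out.

\begin{theorem}\label{converse}
Let $n\geq2$. For almost every $\theta\in\R^n$, each $\eta\in\R^n$ belongs to $\Bad_\theta(j)$ for at most countably many weights $j$.

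More precisely, for every $\epsilon>0$ there is a number $M_0(n,\epsilon)$ such that, for almost every $\theta$ and every $\eta$, at most $M_0(n,\epsilon)$ weights satisfy
$$
\min_i j_i\geq\epsilon\qquad\text{and}\qquad \inf_{q\in\N}\max_i q^{j_i}\|q\theta_i-\eta_i\|\geq\epsilon .
$$
\end{theorem}

Thus, for almost every $\theta$ and all sets $W$ simultaneously, the intersection $\bigcap_{j\in W}\Bad_\theta(j)$ \emph{has dimension $n$ if $W$ is countable and is empty otherwise}. Theorem \ref{converse} also strengthens Shapira's metric solution \cite{Sh} of a problem of Cassels, which says that for almost every $\theta$ and every $\eta$ the product $q\prod_i\|q\theta_i-\eta_i\|$ takes arbitrarily small values. Indeed, a positive lower bound for the product would put $\eta$ in all the sets $\Bad_\theta(j)$.

We deduce Theorem \ref{main} from a statement about systems of linear forms. For a real $n\times d$ matrix $\Theta$, and with $|\cdot|$ the supremum norm, let
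$$
\Bad^*_\Theta(j):=\Big\{\eta\in\R^n:\ \inf_{q\in\Z^d\setminus\{0\}}\max_{1\leq i\leq n}|q|^{dj_i}\|(\Theta q)_i-\eta_i\|>0\Big\}.
$$
For $d=1$ we have $\Bad^*_\theta(j)\subset\Bad_\theta(j)$.

\begin{theorem}\label{general}
Let $\lambda$ be a compactly supported probability measure on $\R^n$. Suppose that, for some $\alpha,\kappa>0$,
\begin{equation}\label{lambda}
\lambda(B(x,r))\ll r^\alpha,\qquad |\widehat\lambda(\xi)|\ll(1+|\xi|)^{-\kappa}
\end{equation}
for all $x,\xi\in\R^n$ and $r>0$. Then for every real $n\times d$ matrix $\Theta$ and every countable set $W$ of weights,
$$
\dim\Big(\bigcap_{j\in W}\Bad^*_\Theta(j)\cap\supp\lambda\Big)\geq\alpha .
$$
\end{theorem}

Theorem \ref{general} is immediate if $\Theta^{\top}h\in\Z^d$ for some non-zero $h\in\Z^n$. In that case $\|h\cdot\eta\|\leq n|h|\max_i\|(\Theta q)_i-\eta_i\|$ for all $q$, so any $\eta$ with $h\cdot\eta\notin\Z$ lies in all the sets $\Bad^*_\Theta(j)$. The remaining points have $\lambda$-measure $\lim_{N\to\infty}N^{-1}\sum_{k\leq N}\widehat\lambda(kh)=0$, and the mass distribution principle applies. This case also shows that Theorem \ref{converse} cannot hold for every $\theta$. In Sections 2--5 we exclude it.

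The proof of Theorem \ref{general} starts, like that of \cite{BM}, by reducing the problem to keeping $\|m\cdot\eta\|$ away from zero for certain best approximations $m$. Best approximations for different weights have incompatible shapes. However, their errors $\|m\cdot\theta\|$ can all be placed on a single scale. So we do not subdivide boxes. We obtain $\eta$ as a limit of points $q\theta$, and choose the digits of $q$ from the highest to the lowest. Most digits remain free, and this produces a measure whose Fourier coefficients are nearly summable. It can then be multiplied by $\lambda$. For Theorem \ref{converse} we fix $\eta$ and count the possible $\theta$, using a lattice covering lemma. There are so few that we can sum over all $\eta$.

Section 2 introduces the best approximations, and Section 3 merges them into one sequence. The measure is constructed in Section 4. Theorems \ref{general} and \ref{main} are proved in Section 5. Sections 6 and 7, which are independent of Sections 2--5, contain the proof of Theorem \ref{converse}.

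For a vector, $\|\cdot\|$ is the distance to the nearest integer point in the supremum norm. We write $e(x)=e^{2\pi ix}$ and $\widehat\lambda(\xi)=\int e(-\xi\cdot x)\,d\lambda(x)$. Subsets of $\T^n=\R^n/\Z^n$ are identified with periodic subsets of $\R^n$.

\section{Best approximations}

For $m\in\Z^n\setminus\{0\}$ and $X\geq1$ put
$$
\zeta(m):=\|\Theta^\top m\|,\qquad \psi(X):=\min_{0<|m|\leq X}\zeta(m).
$$
By our assumption on $\Theta$, these numbers are positive.

\begin{defn}
Let $j$ be a weight and $R\geq2$. Set $Q_1=R$. Given $Q_\nu$, let $m_\nu$ minimise $\zeta$ among the non-zero $m\in\Z^n$ with $|m_i|\leq Q_\nu^{dj_i}$ for all $i$, and set $Q_{\nu+1}=R/\zeta(m_\nu)$. We call $(m_\nu)_{\nu\geq1}$ a sequence of \emph{$(j,R)$-best approximations}.
\end{defn}

Minkowski's convex body theorem gives $\zeta(m_\nu)\leq 1/Q_\nu$. Hence
\begin{equation}\label{growth}
Q_\nu\geq R^\nu,\qquad \zeta(m_1)\leq 1/R,\qquad \zeta(m_{\nu+1})\leq\zeta(m_\nu)/R .
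\end{equation}
The next lemma is the classical transference argument of \cite[Chapter V]{Ca}; compare \cite[Proposition 3.1]{BM}.

\begin{lemma}\label{transfer}
If $\liminf_{\nu\to\infty}\|m_\nu\cdot\eta\|>0$, then $\eta\in\Bad^*_\Theta(j)$.
\end{lemma}

\begin{proof}
Suppose $\|m_\nu\cdot\eta\|\geq\gamma>0$ for all large $\nu$. For $q\in\Z^d$, the identity $m\cdot\eta=m\cdot(\eta-\Theta q)+(\Theta^\top m)\cdot q$ yields
\begin{equation}\label{identity}
\|m_\nu\cdot\eta\|\leq n\max_i Q_\nu^{dj_i}\|(\Theta q)_i-\eta_i\|+d|q|\zeta(m_\nu).
\end{equation}
Take the least $\nu$ with $d|q|\zeta(m_\nu)\leq\gamma/2$. It tends to infinity with $|q|$. So for large $|q|$ we have $Q_\nu=R/\zeta(m_{\nu-1})<2dR|q|/\gamma$ and
$$
\max_i\,(2dR|q|/\gamma)^{dj_i}\|(\Theta q)_i-\eta_i\|\geq\frac{\gamma}{2n}.
$$
For the finitely many other $q$ it is enough that $\Theta q-\eta\notin\Z^n$. This follows on letting $\nu\to\infty$ in \eqref{identity}.
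\end{proof}

\section{A set $\V$ common to all the weights}

Fix $\delta>0$ and put $A:=24d$. We replace each best approximation by a bounded multiple whose error is close to a power of $A$. The exponents are shared among the weights by residue classes, in the way that Schmidt \cite{Sc} shares the moves of a game among countably many sets.

\begin{prop}\label{merge}
There are an infinite set $\mL\subset\N$ and non-zero vectors $h_\ell\in\Z^n$, $\ell\in\mL$, with the following properties.
\begin{itemize}
\item[(a)] $A^{-\ell}\leq\zeta(h_\ell)\leq2A^{-\ell}$ for all $\ell\in\mL$.
\item[(b)] The set
$$
\V:=\Big\{\eta\in\R^n:\ \liminf_{\ell\in\mL,\ \ell\to\infty}\|h_\ell\cdot\eta\|>0\Big\}
$$
is contained in $\Bad^*_\Theta(j)$ for every $j\in W$.
\item[(c)] For every $X\geq2$, at most $(\delta/d)\log_AX$ elements $\ell\in\mL$ satisfy $A^{-\ell}\geq X^{-n}\psi(X)$.
\end{itemize}
\end{prop}

\begin{proof}
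We may assume $W\neq\emptyset$. List $W$ as $j^{(1)},j^{(2)},\ldots$, with repetitions if it is finite. Let $(m_{k,\nu})_\nu$ be a sequence of $(j^{(k)},R_k)$-best approximations, where $R_k\geq A^{2^k}$ will be chosen below. Let $\ell=\ell(k,\nu)$ be the largest positive integer such that
$$
\ell\equiv2^{k-1}\pmod{2^k}\qquad\text{and}\qquad A^{-\ell}\geq\zeta(m_{k,\nu}).
$$
It exists by \eqref{growth}, and
\begin{equation}\label{level}
\zeta(m_{k,\nu})\leq A^{-\ell(k,\nu)}<A^{2^k}\zeta(m_{k,\nu}).
\end{equation}
By \eqref{growth} and \eqref{level}, $\ell(k,\nu)$ increases strictly with $\nu$. The residue classes for different $k$ are disjoint. So the numbers $\ell(k,\nu)$ are all distinct, and we let $\mL$ be the set of them. For $\ell=\ell(k,\nu)$ define
$$
h_\ell:=a\,m_{k,\nu},\qquad a:=\lceil A^{-\ell}/\zeta(m_{k,\nu})\rceil\leq A^{2^k}.
$$
The number $a\zeta(m_{k,\nu})$ lies in $[A^{-\ell},2A^{-\ell}]$. Being less than $1/2$, it equals $\zeta(h_\ell)$. This proves (a). Since $\|h_\ell\cdot\eta\|\leq A^{2^k}\|m_{k,\nu}\cdot\eta\|$, Lemma \ref{transfer} gives (b).

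For (c), let $N_k(X)$ be the number of $\nu$ with
$$
\zeta(m_{k,\nu})>A^{-2^k}X^{-n}\psi(X).
$$
By \eqref{level} it suffices to arrange that $N_k(X)\leq2\delta_k\log_AX$ for all $X\geq2$, where $\delta_k=2^{-k-1}\delta/d$. Let $c_k=1/\min_ij^{(k)}_i$. If $\nu\geq c_k\log X/\log R_k$, then the box defining $m_{k,\nu}$ contains $[-X,X]^n$, and so $\zeta(m_{k,\nu})\leq\psi(X)$. Each further step divides the error by at least $R_k\geq A^{2^k}$. Therefore
\begin{equation}\label{Nk}
N_k(X)\leq2+(c_k+n)\frac{\log X}{\log R_k}.
\end{equation}
Choose $X_k\geq2$ with $\delta_k\log_AX_k\geq2$. Then choose $R_k$ so large that the last term of \eqref{Nk} is at most $\delta_k\log_AX$ and
$$
1/R_k\leq A^{-2^k}X_k^{-n}\psi(X_k).
$$
For $X\geq X_k$ the required bound follows from \eqref{Nk}. For $X\leq X_k$ we have $N_k(X)=0$.
\end{proof}

\section{The set $K$ and the measure $\sigma$}

Consider the closed set
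$$
K:=\{\eta\in\T^n:\ \|h_\ell\cdot\eta\|\geq1/4\ \text{ for all }\ell\in\mL\}.
$$
For fixed $q\in\Z^d$ we have $\|h_\ell\cdot\Theta q\|\leq d|q|\zeta(h_\ell)\to0$. Thus
\begin{equation}\label{translate}
K+\Theta q\subset\V\qquad(q\in\Z^d).
\end{equation}

\begin{prop}\label{measure}
There is a probability measure $\sigma$ supported on $K$ such that
\begin{equation}\label{l1}
\sum_{\xi\in\Z^n,\ |\xi|\leq X}|\widehat\sigma(\xi)|\ll X^\delta\qquad(X\geq1).
\end{equation}
\end{prop}

\begin{proof}
For $N\in\N$ we construct a random vector
$$
q=\sum_{\ell=1}^NA^{\ell-1}b_\ell,\qquad b_\ell\in\{0,\ldots,A-1\}^d,
$$
choosing the digits in the order $b_N,b_{N-1},\ldots,b_1$. If $\ell\notin\mL$, then $b_\ell$ is uniformly distributed and independent of the digits already chosen.

If $\ell\in\mL$, take $z_\ell\equiv\Theta^\top h_\ell\pmod{\Z^d}$ with $|z_\ell|=\zeta(h_\ell)$. By Proposition \ref{merge}(a), some coordinate of $A^{\ell-1}z_\ell$ has absolute value in $[1/A,2/A]$. Its multiples by $0,\ldots,A-1$ leave no gap longer than $2/A$ modulo $1$. So we can choose $b_\ell$, as a function of the higher digits, such that
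$$
\Big\|z_\ell\cdot\sum_{t=\ell}^NA^{t-1}b_t-\frac14\Big\|\leq\frac1A .
$$
The lower digits change $z_\ell\cdot q$ by at most $dA^{\ell-1}|z_\ell|\leq2d/A$. Hence
\begin{equation}\label{quarter}
\|h_\ell\cdot\Theta q-1/4\|\leq(2d+1)/A\leq1/8\qquad(\ell\in\mL,\ \ell\leq N).
\end{equation}
Let $\mu_N$ be the distribution of $\Theta q$ on $\T^n$, let $\mu$ be a weak limit point of $(\mu_N)$, and put $\sigma:=\mu*\mu$. By \eqref{quarter}, all points $\eta$ of $\supp\sigma$ satisfy $\|h_\ell\cdot\eta-1/2\|\leq1/4$ for all $\ell\in\mL$. That is, $\supp\sigma\subset K$.

To prove \eqref{l1}, let $X\geq2$ be an integer and consider the Fej\'er kernel
$$
F(x)=\sum_{|\xi|<X}\ \prod_{i=1}^n\Big(1-\frac{|\xi_i|}X\Big)e(\xi\cdot x)\geq0 .
$$
Let $N_0$ be the least positive integer with $A^{-N_0}<X^{-n}\psi(X)$, and let $U$ be uniformly distributed on $\{0,\ldots,A^{N_0}-1\}^d$. Summing a geometric progression, we get
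$$
|\mathbb E\,e(\xi\cdot\Theta U)|\leq\frac1{2A^{N_0}\zeta(\xi)}\leq X^{-n}\qquad(0<|\xi|<X).
$$
So $\mathbb E\,F(\Theta U+y)\leq1+2^n$ for every $y\in\T^n$.

By Proposition \ref{merge}(c), at most $1+(\delta/d)\log_AX$ elements of $\mL$ lie in $[1,N_0]$. Let $N\geq N_0$ and condition on the digits $b_\ell$ with $\ell>N_0$. Each value of $(b_1,\ldots,b_{N_0})$ then has probability at most $A^dX^\delta\cdot A^{-dN_0}$. Since $F\geq0$, it follows that
$$
\int F(x-y)\,d\mu_N(x)\leq(1+2^n)A^dX^\delta\qquad(y\in\T^n).
$$
The same bound holds for $\mu$. Integrating it against $d\mu(y)$ gives
$$
\sum_{|\xi|\leq X/2}|\widehat\mu(\xi)|^2\ll X^\delta .
$$
As $|\widehat\sigma|=|\widehat\mu|^2$, this proves \eqref{l1}.
\end{proof}

\section{A lower bound for the dimension}

We now multiply a translate of $\sigma$ by $\lambda$. The product is an intersection measure of the kind studied in \cite[Chapter 13]{Ma}. The pairing of an $\ell^1$ bound such as \eqref{l1} with Fourier decay was used by Yu \cite{Yu} for missing-digit sets and manifolds.

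\begin{proof}[Proof of Theorem \ref{general}]
We may assume $\kappa\leq1$, and we take $\delta<\kappa/2$. Summing \eqref{l1} dyadically gives
\begin{equation}\label{summable}
\sum_{\xi\in\Z^n}|\widehat\sigma(\xi)|(1+|\xi|)^{-\kappa/2}<\infty .
\end{equation}
Hence
$$
D(y):=\sum_{\xi\in\Z^n}\widehat\sigma(\xi)\widehat\lambda(-\xi)e(-\xi\cdot y)
$$
is a continuous function on $\T^n$ with mean value $1$. By Kronecker's theorem $\Theta\Z^d$ is dense in $\T^n$, so $D(\Theta q)\neq0$ for some $q\in\Z^d$. Replace $\sigma$ by its translate by $\Theta q$. Then \eqref{l1} and \eqref{summable} still hold, we have $D(0)\neq0$, and $\supp\sigma\subset\V$ by \eqref{translate}.

Let $\phi\geq0$ be a smooth function on $\R^n$ with integral $1$, supported in the unit ball. For $0<\rho\leq1$ put
$$
\sigma_\rho(x):=\sum_{\xi\in\Z^n}\widehat\sigma(\xi)\widehat\phi(\rho\xi)e(\xi\cdot x).
$$
This is the mollification of $\sigma$ at scale $\rho$. It is non-negative and vanishes at distance greater than $\rho$ from $\supp\sigma$. By \eqref{l1}, $\sigma_\rho\ll\rho^{-\delta}$. The total mass of $\sigma_\rho\,d\lambda$ tends to $D(0)$ as $\rho\to0$. Along some sequence $\rho\to0$, these measures therefore converge weakly to a non-zero finite measure $\omega$ supported in $\supp\lambda\cap\V$.

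Fix a smooth function $\chi_0$ with $0\leq\chi_0\leq1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Given a ball $B(x_0,r)$ with $r\leq1$, let $\chi(x)=\chi_0((x-x_0)/r)$. From \eqref{lambda} and the inequality $1+|\xi|\leq(1+|\xi-\tau|)(1+|\tau|)$ we obtain
$$
|\widehat{\chi\lambda}(\xi)|\leq\int|\widehat\chi(\tau)|\,|\widehat\lambda(\xi-\tau)|\,d\tau\ll r^{-\kappa}(1+|\xi|)^{-\kappa}.
$$
By \eqref{summable} we may pass to the limit in
$$
\int\chi\sigma_\rho\,d\lambda=\sum_\xi\widehat\sigma(\xi)\widehat\phi(\rho\xi)\widehat{\chi\lambda}(-\xi),
$$
which gives $\int\chi\,d\omega=\sum_\xi\widehat\sigma(\xi)\widehat{\chi\lambda}(-\xi)$. Now $|1-\widehat\phi(\rho\xi)|\ll(\rho|\xi|)^{\kappa/2}$. Comparing the two series and using \eqref{summable} again, we find for every $\rho\leq1$ that
$$
\omega(B(x_0,r))\leq\int\chi\sigma_\rho\,d\lambda+O(\rho^{\kappa/2}r^{-\kappa})\ll\rho^{-\delta}r^\alpha+\rho^{\kappa/2}r^{-\kappa}.
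$$
The choice $\rho=r^{2+2\alpha/\kappa}$ yields $\omega(B(x_0,r))\ll r^{\alpha-\delta(2+2\alpha/\kappa)}$. By the mass distribution principle and Proposition \ref{merge}(b),
$$
\dim\Big(\bigcap_{j\in W}\Bad^*_\Theta(j)\cap\supp\lambda\Big)\geq\alpha-\delta(2+2\alpha/\kappa).
$$
The left side does not depend on $\delta$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Kaufman's measures on continued fractions with bounded partial quotients \cite{Ka,QR}; see also \cite{JS}. For every $0<\alpha_0<1$ there are $\kappa>0$ and a probability measure $\lambda_0$, supported on a compact subset of $\Bad$, such that $\lambda_0(I)\ll|I|^{\alpha_0}$ for all intervals $I$ and $|\widehat{\lambda_0}(\xi)|\ll(1+|\xi|)^{-\kappa}$. The product of $n$ copies of $\lambda_0$ is supported in $\Bad^n$ and satisfies \eqref{lambda} with $\alpha=n\alpha_0$. Apply Theorem \ref{general} with $d=1$, and let $\alpha_0\to1$.
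\end{proof}

\section{Lattice coverings and generic vectors}

We turn to Theorem \ref{converse}. Let $\mX$ be the space of lattices of covolume $1$ in $\R^{n+1}$, and $\vol$ its invariant probability measure. Points of $\R^{n+1}$ are written $(p,q)$ with $p\in\R^n$ and $q\in\R$. For $x,v,\theta\in\R^n$ put
\begin{gather*}
u_x(p,q):=(p+qx,q),\qquad \Lambda_\theta:=u_\theta\Z^{n+1},\\
a_v:=\operatorname{diag}(2^{v_1},\ldots,2^{v_n},2^{-v_1-\cdots-v_n}).
\end{gather*}
With $\tilde v_i:=v_i+(v_1+\cdots+v_n)$ we have
\begin{equation}\label{conj}
a_vu_x=u_ya_v,\qquad\text{where }y_i=2^{\tilde v_i}x_i .
\end{equation}

\subsection{The open sets $\mO(S)$}
Fix $0<\epsilon\leq1/8$ and let $B:=(-\epsilon,\epsilon)^n\times(1/2,2)$. For a finite set $S\subset\R^n$ define
$$
\mO(S):=\Big\{\Lambda\in\mX:\ \Lambda+\bigcup_{x\in S}u_x^{-1}B=\R^{n+1}\Big\}.
$$
So $\Lambda\in\mO(S)$ means that every translate of $\Lambda$ meets one of the sets $u_x^{-1}B$. The set $\mO(S)$ is open, because $B$ is open and a closed fundamental parallelepiped is compact. The mean square estimate for dilates of $S$ in the next proof is in the spirit of \cite{AP}.

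\begin{lemma}\label{cover}
There is $C=C(n,\epsilon)\geq1$ such that $\mO(S)\neq\emptyset$ whenever $X\geq1$, $S\subset\epsilon\Z^n\cap[-X,X]^n$ and $\#S\geq C\sqrt X$.
\end{lemma}

\begin{proof}
Implied constants depend only on $n$ and $\epsilon$. Fix a closed cube $\mathcal G$ of positive volume in the space of $n\times n$ matrices, on which $1/6\leq\det G\leq1/4$. Fix a smooth $f\geq0$ on $\T^n$ with integral $1$, supported so close to $0$ that
\begin{equation}\label{supportf}
f(Gp)>0\ \Longrightarrow\ p\in G^{-1}\Z^n+(-\epsilon,\epsilon)^n\qquad(G\in\mathcal G).
\end{equation}
Put
$$
P(\xi):=\frac1{\#S}\sum_{x\in S}e(\xi\cdot x),\qquad H_G(q):=\sum_{m\in\Z^n\setminus\{0\}}|\widehat f(m)|\,|P(qG^\top m)|.
$$
Expanding $f$ in its Fourier series shows that
\begin{equation}\label{positive}
H_G(q)<1\ \Longrightarrow\ \sum_{x\in S}f(G(p+qx))>0\quad\text{for all }p\in\R^n .
\end{equation}

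By Parseval's identity, the mean of $|P|^2$ over any cube of side $1/\epsilon$ is $1/\#S$. Let $q\in[1,2]$ and $m\neq0$, and let $G$ be uniformly distributed in $\mathcal G$. The vector $qG^\top m$ has norm $O(|m|)$. It also has density $O(1)$, as one sees by varying only a row of $G$ whose index $i$ has $m_i\neq0$. Thus the mean of $|P(qG^\top m)|^2$ is $O(|m|^n/\#S)$. Since $\widehat f$ decays rapidly, the triangle inequality in $L^2(\mathcal G\times[1,2])$ provides $G\in\mathcal G$ with
$$
\int_1^2H_G(q)^2\,dq\ll\frac1{\#S}.
$$

The function $H_G$ has Lipschitz constant $O(X)$. Divide $[1,2]$ into equal intervals of length comparable to $1/X$, on each of which $H_G$ varies by at most $1/2$. The set $E:=\{q\in[1,2]:H_G(q)\geq1\}$ meets $O(X/\#S)$ of these intervals. Hence $E-E$ has measure $O(X/(\#S)^2)$. If $C$ is large, there is therefore a number $\tau\in[1/4,1/3]$ outside $E-E$.

Every coset of $\tau\Z$ has two consecutive points in $(1,2)$, and one of them is not in $E$. By \eqref{positive} and \eqref{supportf}, the lattice $\Lambda=G^{-1}\Z^n\times\tau\Z$ satisfies
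$$
\Lambda+\bigcup_{x\in S}u_x^{-1}B'=\R^{n+1},\qquad B':=(-\epsilon,\epsilon)^n\times(1,2).
$$
Its covolume lies in $[1,2]$, so $c\Lambda\in\mX$ for some $c\in[1/2,1]$. As $cB'\subset B$, we have $c\Lambda\in\mO(S)$.
\end{proof}

\subsection{Generic vectors}

\begin{defn}
A vector $\theta\in[0,1)^n$ is \emph{generic} if, for all $N\in\N$, all pairwise non-proportional $v_1,\ldots,v_N\in\R_{>0}^n$ and all open $\mO\subset\mX$, the set
$$
\{s\in\N:\ a_{sv_k}\Lambda_\theta\notin\mO\ \text{ for all }k=1,\ldots,N\}
$$
has upper density at most $(1-\vol\mO)^N$.
\end{defn}

We need the following case of a theorem of Bj\"orklund and Gorodnik \cite[Theorem 1.1]{BG}. For each $g\in\N$ there is $c>0$ such that, for $\phi_1,\ldots,\phi_g\in C_c^\infty(\mX)$ and $w_1,\ldots,w_g\in\R^n_{>0}$,
\begin{equation}\label{BG}
\int_{[0,1)^n}\prod_{l=1}^g\phi_l(a_{w_l}\Lambda_\theta)\,d\theta=\prod_{l=1}^g\int\phi_l\,d\!\vol+O(e^{-c\Delta}).
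\end{equation}
Here $\Delta$ is the minimum of all coordinates of the $w_l$ and all distances $|w_l-w_{l'}|$ with $l\neq l'$. The implied constant does not depend on the $w_l$. By expanding the product, \eqref{BG} extends to functions in $\R+C_c^\infty(\mX)$.

\begin{lemma}\label{generic}
Almost every $\theta\in[0,1)^n$ is generic.
\end{lemma}

\begin{proof}
Fix $N$, a compact set $\mathcal K$ of $N$-tuples as in the definition, and $\phi\in C_c^\infty(\mX)$ with $0\leq\phi\leq1$. For $(v_k)\in\mathcal K$ put
$$
Y_s(\theta):=\prod_{k=1}^N\big(1-\phi(a_{sv_k}\Lambda_\theta)\big)-\Big(1-\int\phi\,d\!\vol\Big)^N .
$$
Uniformly on $\mathcal K$, the coordinates of $sv_k$ are $\gg s$, and
$$
|sv_k-s'v_k|\gg|s-s'|,\qquad |sv_k-s'v_{k'}|\gg\max(s,s')\quad(k\neq k').
$$
Split the integers in $(\sqrt T,T]$ into progressions of difference $\lceil\sqrt T\rceil$, and fix $g\in\N$. Apply \eqref{BG} to powers of $1-\phi$. Within one progression, the joint moments of order $2g$ of the $Y_s$ then agree, up to $O(e^{-c'\sqrt T})$, with those of independent bounded random variables of mean zero. So the sum of $Y_s$ over a progression has $L^{2g}$ norm $O(T^{1/4})$. Hence $\sum_{s\leq T}Y_s$ has $L^{2g}$ norm $O(T^{3/4})$, and
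$$
\Big|\sum_{s\leq T}Y_s(\theta)\Big|\leq T^{7/8}
$$
outside a set of measure $O(T^{-g/4})$.

Apply this at each point of a $T^{-2}$-dense subset of $\mathcal K$ with $O(T^{2nN})$ elements. Moving $(v_k)$ by $T^{-2}$ changes each $Y_s$ with $s\leq T$ by $O(1/T)$. For $g$ large, the Borel--Cantelli lemma shows that almost every $\theta$ satisfies $\sum_{s\leq T}Y_s(\theta)=o(T)$ for all $(v_k)\in\mathcal K$. If $\phi$ vanishes outside $\mO$, the upper density in the definition is then at most $(1-\int\phi\,d\!\vol)^N$. Countably many $\mathcal K$ exhaust all tuples, and countably many $\phi$ suffice to approximate every open set from within.
\end{proof}

\section{An upper bound for the number of weights}

Let $n\geq2$, and keep $\epsilon$ and $C$ as in Section 6. We choose further constants, all depending only on $n$ and $\epsilon$. Put $\delta:=\epsilon/16$, take $L\geq1$ with
\begin{equation}\label{L}
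n\epsilon L/4\geq2+n+n\log_2(2C),
\end{equation}
and set $X:=2^{(2-\epsilon)L+1}$. Let $\mS$ be the finite family of all $S\subset\epsilon\Z^n\cap[-X,X]^n$ with $\#S\geq C\sqrt X$. By Lemma \ref{cover}, $\vol\mO(S)>0$ for $S\in\mS$. So we can choose $N$ with
\begin{equation}\label{N}
n\sum_{S\in\mS}(1-\vol\mO(S))^N<\delta .
\end{equation}
Finally put $M:=n2^nN$.

Let $Z$ be the set of generic $\theta$ for which there are $\eta\in[0,1)^n$ and distinct weights $j^{(1)},\ldots,j^{(M)}$, at mutual distance at most $\delta$, such that
\begin{equation}\label{badk}
\min_ij_i^{(k)}\geq\epsilon,\qquad\inf_{q\in\N}\max_iq^{j_i^{(k)}}\|q\theta_i-\eta_i\|\geq18\epsilon\qquad(1\leq k\leq M).
\end{equation}
We shall prove that $Z$ is null. This implies Theorem \ref{converse}. Indeed, the weights can be divided into $O(\delta^{-n})$ sets of diameter at most $\delta$. So by Lemma \ref{generic} and periodicity, for almost every $\theta$ and every $\eta$, only $O(M\delta^{-n})$ weights satisfy \eqref{badk}. As $\epsilon$ is arbitrarily small, this gives the second assertion. The first follows by letting $\epsilon\to0$ along a sequence.

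For each $\theta\in Z$ we fix one choice of $\eta$ and of the weights. Fact 1 synchronises the scales belonging to these weights. Fact 2 sorts the vectors $\theta$ into classes, and Fact 3 shows that each class is sparse at most scales.
\medskip

\textbf{Fact 1.} \emph{For $\theta\in Z$ there are $t_1,\ldots,t_M\in(0,L]$ such that the vectors $v_k:=t_kj^{(k)}$ and the numbers $r_i:=\max_k\tilde v_{k,i}$ satisfy}
\begin{equation}\label{rates}
r_i\leq(2-\epsilon)L,\qquad\sum_ir_i\geq(n+1)L,\qquad\sum_i\max_kv_{k,i}\leq(1+n\delta)L .
\end{equation}
\emph{Moreover, for each $1\leq i\leq n$ there are a set $J_i$ of $N$ indices and a set $I_i\ni i$ such that $\{l:\tilde v_{k,l}=r_l\}=I_i$ for all $k\in J_i$.}

To see this, consider the function
$$
\Phi(\rho)=\sum_{k=1}^M\max_i\big(\log(1+j_i^{(k)})-\rho_i\big)+\frac Mn\sum_{i=1}^n\rho_i\qquad(\rho\in\R^n).
$$
It is invariant under translation along $(1,\ldots,1)$ and tends to infinity on the hyperplane $\sum\rho_i=0$. So it attains a minimum at some $\rho$. Put $t_k=\min_ie^{\rho_i}/(1+j_i^{(k)})$, having translated $\rho$ so that $\max_kt_k=L$. Then $\tilde v_{k,i}=t_k(1+j_i^{(k)})\leq e^{\rho_i}$. Let $M_i$ be the number of $k$ for which equality holds. Decreasing $\rho_i$ by a small $h>0$ changes $\Phi$ by $h(M_i-M/n)$, so $M_i\geq2^nN$. Thus $r_i=e^{\rho_i}$, and the pigeonhole principle gives $J_i$ and $I_i$.

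The first bound in \eqref{rates} holds because $n\geq2$ forces $j_i^{(k)}\leq1-\epsilon$. The second comes from an index with $t_k=L$. The third follows from $v_{k,i}\leq L(j_i^{(1)}+\delta)$.
\medskip

We fix these data too. Call $s\in\N$ \emph{good} for $\theta$ if, for every $i$,
\begin{itemize}
\item[(G1)] $X2^{-s(r_l-\tilde v_{k,l})}<\epsilon$ for all $k\in J_i$ and $l\notin I_i$;
\item[(G2)] for each $S\in\mS$ there is $k\in J_i$ with $a_{sv_k}\Lambda_\theta\in\mO(S)$.
\end{itemize}
Condition (G1) holds for all large $s$. The $v_k$ are pairwise non-proportional and $\theta$ is generic, so by \eqref{N} condition (G2) fails on a set of upper density less than $\delta$. For $T\in\N$, let $Z_T$ be the set of $\theta\in Z$ for which all but at most $\delta T$ of the integers $1,\ldots,T$ are good. Each $\theta\in Z$ lies in $Z_T$ for all large $T$. It is therefore enough to show that the outer measure of $Z_T$ tends to $0$.
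\medskip

\textbf{Fact 2.} \emph{The set $Z_T$ splits into $O(T^{nM}2^{(1+n\delta)LT})$ classes such that, if $\theta$ and $\theta'$ are in the same class and the data of $\theta'$ are marked by primes, then}
\begin{equation}\label{class}
|v_k-v'_k|\leq\frac1{2nT},\qquad|\eta_i-\eta_i'|\leq\epsilon2^{-Tv'_{k,i}}\qquad\text{for all }i,k .
\end{equation}

First divide $[0,L]^{nM}$ into cubes of side at most $1/(2nT)$, and sort the vectors $\theta$ by the cube containing $(v_1,\ldots,v_M)$. Within one group, let $\beta_i$ be the supremum of $\max_kv_{k,i}$. By \eqref{rates}, $\sum\beta_i\leq(1+n\delta)L+1/T$. Now divide $[0,1)^n$ into $O(2^{T\sum\beta_i})$ boxes with sides at most $\epsilon2^{-T\beta_i}$, and sort the group by the box containing $\eta$. This proves Fact 2.
\medskip

Fix a class $\mC$, and let $r^*$ be the vector $r$ of one of its members. For $0\leq s\leq T$, the \emph{boxes of level $s$} are the half-open dyadic boxes in $[0,1)^n$ with sides $2^{-\lceil sr_i^*\rceil}$. A box of level $s-1$ contains at most $2^{3nL}$ boxes of level $s$, its \emph{children}. By \eqref{class}, the vector $r$ of any member of $\mC$ satisfies $|sr_i-sr_i^*|\leq1$. Hence
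\begin{equation}\label{sides}
2^{-sr_i-2}\leq2^{-\lceil sr_i^*\rceil}\leq2^{-sr_i+1}.
\end{equation}
\smallskip

\textbf{Fact 3.} \emph{Let $1\leq s\leq T$, and let $P$ be a box of level $s-1$. If $s$ is good for some $\theta\in\mC\cap P$, then at most $(2C\sqrt X)^n$ children of $P$ meet $\mC$.}

We use the data of this $\theta$, and fix $i$. For $\theta'\in\mC\cap P$, \eqref{sides} and \eqref{rates} give
$$
|2^{sr_l}(\theta_l'-\theta_l)|\leq2^{r_l+1}\leq X\qquad(1\leq l\leq n).
$$
Define $x(\theta')\in\epsilon\Z^n\cap[-X,X]^n$ as follows. For $l\in I_i$, its $l$-th coordinate is $2^{sr_l}(\theta_l'-\theta_l)$ rounded towards zero to a multiple of $\epsilon$. Its other coordinates are $0$. Let $S=\{x(\theta'):\theta'\in\mC\cap P\}$. We claim that $\#S<C\sqrt X$.

Otherwise $S\in\mS$. By (G2) there are $k\in J_i$ and $\theta'\in\mC\cap P$ such that the translated lattice $a_{sv_k}(\Lambda_\theta-(\eta,0))$ meets $u_{x(\theta')}^{-1}B$. Every $u_x$ fixes $(\eta,0)$, so \eqref{conj} gives
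$$
a_{sv_k}(\Lambda_{\theta'}-(\eta,0))=u_y\,a_{sv_k}(\Lambda_\theta-(\eta,0)),\qquad y_l=2^{s\tilde v_{k,l}}(\theta'_l-\theta_l).
$$
By Fact 1 and (G1), $|y-x(\theta')|<\epsilon$. Thus the left side meets $(-3\epsilon,3\epsilon)^n\times(1/2,2)$. In other words, there is $q\in\N$ with
$$
q<2\cdot2^{st_k},\qquad\|q\theta_l'-\eta_l\|<3\epsilon2^{-sv_{k,l}}\quad(1\leq l\leq n).
$$
Passing to the data of $\theta'$ by means of \eqref{class}, we obtain
$$
q<3\cdot2^{st'_k},\qquad\|q\theta_l'-\eta'_l\|<6\epsilon2^{-sv'_{k,l}}\quad(1\leq l\leq n).
$$
Since $v_k'/t_k'$ is the $k$-th weight of $\theta'$, this contradicts \eqref{badk} for $\theta'$. The claim follows.

As $i\in I_i$, the value of $x(\theta')$ confines $\theta_i'$ to an interval of length at most $2\epsilon2^{-sr_i}\leq2^{-sr_i-2}$. By \eqref{sides}, this interval meets at most two dyadic intervals of length $2^{-\lceil sr_i^*\rceil}$. So the children of $P$ that meet $\mC$ have at most $2C\sqrt X$ different projections to the $i$-th axis. This holds for every $i$, and Fact 3 is proved.
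\medskip

\textbf{Conclusion.} Call a box \emph{thin} if at most $(2C\sqrt X)^n$ of its children meet $\mC$. Consider a box of level $T$ that meets $\mC$. By Fact 3, at most $\delta T$ of its $T$ ancestors are not thin. There are at most $2^T$ possibilities for the set of levels of these ancestors. Hence $\mC$ meets at most
$$
2^T\,(2C\sqrt X)^{nT}\,2^{3nL\delta T}
$$
boxes of level $T$. By \eqref{rates}, each has volume at most $2^{-(n+1)LT}$. Summing over the classes of Fact 2, we see that $Z_T$ has outer measure $O(T^{nM}2^{\gamma T})$, where
\begin{align*}
\gamma&=(1+n\delta)L+1+n\log_2(2C)+\frac n2\big((2-\epsilon)L+1\big)+3nL\delta-(n+1)L\\
&=1+\frac n2+n\log_2(2C)-\frac{n\epsilon L}4 .
\end{align*}
By \eqref{L}, $\gamma\leq-1$. So $Z$ is null, and Theorem \ref{converse} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AP} N. Alon, Y. Peres, \emph{Uniform dilations}, Geom. Funct. Anal. 2 (1992).

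\bibitem{An} J. An, \emph{2-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. 165 (2016).

\bibitem{BPV} D. Badziahin, A. Pollington, S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011).

\bibitem{BM} P. Bengoechea, N. Moshchevitin, \emph{Badly approximable points in twisted Diophantine approximation and Hausdorff dimension}, arXiv:1507.07119.

\bibitem{BMS} P. Bengoechea, N. Moshchevitin, N. Stepanova, \emph{A note on badly approximable linear forms on manifolds}, arXiv:1601.05990.

\bibitem{Ber} V. Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. 202 (2015).

\bibitem{BNY} V. Beresnevich, E. Nesharim, L. Yang, \emph{Bad(w) is hyperplane absolute winning}, Geom. Funct. Anal. 31 (2021).

\bibitem{BG} M. Bj\"orklund, A. Gorodnik, \emph{Effective multiple equidistribution of translated measures}, Int. Math. Res. Not. (2023); arXiv:2105.05468.

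\bibitem{BHKV} Y. Bugeaud, S. Harrap, S. Kristensen, S. Velani, \emph{On shrinking targets for $\Z^m$ actions on tori}, Mathematika 56 (2010).

\bibitem{Ca} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge Univ. Press, 1957.

\bibitem{CGGMS} S. Chow, A. Ghosh, L. Guan, A. Marnat, D. Simmons, \emph{Diophantine transference inequalities: weighted, inhomogeneous, and intermediate exponents}, arXiv:1808.07184.

\bibitem{ET} M. Einsiedler, J. Tseng, \emph{Badly approximable systems of affine forms, fractals, and Schmidt games}, J. Reine Angew. Math. 660 (2011).

\bibitem{H} S. Harrap, \emph{Twisted inhomogeneous Diophantine approximation and badly approximable sets}, arXiv:1003.2362.

\bibitem{HM} S. Harrap, N. Moshchevitin, \emph{A note on weighted badly approximable linear forms}, arXiv:1501.04433.

\bibitem{JS} T. Jordan, T. Sahlsten, \emph{Fourier transforms of Gibbs measures for the Gauss map}, Math. Ann. 364 (2016).

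\bibitem{Ka} R. Kaufman, \emph{Continued fractions and Fourier transforms}, Mathematika 27 (1980).

\bibitem{KKL} T. Kim, W. Kim, S. Lim, \emph{Dimension estimates for badly approximable affine forms}, Ergodic Theory Dynam. Systems 45 (2025).

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{Mo} N. Moshchevitin, \emph{A note on badly approximable affine forms and winning sets}, Mosc. Math. J. 11 (2011).

\bibitem{PV} A. Pollington, S. Velani, \emph{On simultaneously badly approximable numbers}, J. London Math. Soc. 66 (2002).

\bibitem{QR} M. Queff\'elec, O. Ramar\'e, \emph{Analyse de Fourier des fractions continues \`a quotients restreints}, Enseign. Math. 49 (2003).

\bibitem{Sc} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).

\bibitem{Sh} U. Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011).

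\bibitem{T} J. Tseng, \emph{Badly approximable affine forms and Schmidt games}, J. Number Theory 129 (2009).

\bibitem{Yu} H. Yu, \emph{Missing digits points near manifolds}, arXiv:2309.00130.

\end{thebibliography}

\end{document}
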